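\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\etal}{{\em et al.\/}}
\newcommand{\WB}{\textsf{WB}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\hV}{\widehat V}

\title{On Meeting Deadlines Online with Speedup below $3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In online deadline scheduling, jobs with hard deadlines arrive over time and
are processed on $m$ identical machines, with preemption and migration. The
instance is promised to be feasible at unit speed. Phillips, Stein, Torng and
Wein asked in 1997 how much faster the machines of an online algorithm must be
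for it to meet every deadline. They proved that speed $2-1/m$ suffices, and Lam
and To improved this to $2-2/(m+1)$. Speed $e/(e-1)\approx 1.582$ was announced
by Anand, Garg and Megow and has later been listed as a conjecture. For large
$m$, no algorithm that looks only at the order of the deadlines can go below
this value.

We give a deterministic online algorithm that meets all deadlines with speed
$1.464$ for every $m$, and one that needs only speed $3/2-1/(2m)$, which is
$5/4$ on two machines. Thus the conjectured speed is sufficient, but it is not
optimal.

Both results come from one framework. The algorithm keeps the remaining work of
every set of jobs below a submodular function that is computed from offline
schedules of the jobs seen so far. The main step is to show that certain offline
optima, which are not submodular, become so when they are summed over
consecutive numbers of machines together with a simple correction term.
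\end{abstract}

\section{Introduction}

We study the basic model of hard real-time scheduling on $m\ge 2$ identical
machines. Each job $j$ has a release time $r_j$, a size $p_j>0$ and a deadline
$d_j$, and it must receive $p_j$ units of work in its window $I_j=[r_j,d_j)$. A
job may be interrupted and later resumed on any machine at no cost, but it never
runs on two machines at once. A finite set of jobs is \emph{feasible} if all its
deadlines can be met on $m$ machines of speed $1$.

An online algorithm knows $m$ and learns each job, with its size and deadline,
at its release time. On a single machine, Earliest Deadline First (EDF) meets
all deadlines of every feasible instance. On two or more machines no online
algorithm does so~\cite{DM89}. The usual remedy is resource
augmentation~\cite{KP00,PSTW02}: the machines of the algorithm perform $s$ units
of work per unit of time. We say that \emph{speed $s$ suffices} if some
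deterministic online algorithm with such machines meets all deadlines of every
feasible instance. Such an algorithm is $1$-competitive on these instances, and
the goal is to make $s$ as small as possible.

As in~\cite{IMPS17}, release times and deadlines are integers unless stated
otherwise. All our bounds extend to real ones with an arbitrarily small increase
of the speed (Theorem~\ref{thm:master}).

\subsection{Previous and Related Results}

The question is due to Phillips \etal~\cite{PSTW02}, who showed that EDF and
Least Laxity First both work with speed $2-1/m$, and who gave a lower bound of
$6/5$. Lam and To~\cite{LT99} improved the upper bound to $2-2/(m+1)$ by an
algorithm that follows a reference schedule called the yardstick. They also
raised the lower bound slightly, to about $1.207$ for large $m$. Their algorithm
is \emph{deadline-ordered}, meaning that it uses the deadlines only to compare
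them with each other. They proved that every such algorithm needs speed at least
\[
\alpha_m=\frac{1}{1-(1-1/m)^m}\,,
\]
which increases with $m$ and tends to $e/(e-1)$.

Anand, Garg and Megow~\cite{AGM11} presented a deadline-ordered algorithm with
a claimed speed of $e/(e-1)$. However, B\"ohm, Je\.z, Sgall and
Vesel\'y~\cite{BJSV17}, referring to Schewior's thesis~\cite{Schewior16}, later
list $e/(e-1)$ as a conjecture and $2-2/(m+1)$ as the best proven bound. Their
paper studies the speedup needed for $1$-competitiveness under adversarial
jamming and points to our problem as a wide open question of the same kind.
Nothing below depends on the status of the claim in~\cite{AGM11}, and our main
bounds improve on it as well.

\subsubsection{Additional Machines and Migration}

The algorithm can also be given more machines. Lam and To~\cite{LT99} studied
the trade-off between the two resources. At unit speed, Chen, Megow and
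Schewior~\cite{CMS18} showed that $O(m\log m)$ machines suffice. Im
\etal~\cite{IMPS17} improved this to $O(m\log\log m)$, and to
$O(m\log\log(1/\varepsilon))$ at speed $1+\varepsilon$. These two results give
no bound for an algorithm with exactly $m$ machines.

If the online algorithm may not migrate jobs, speed $3+2\sqrt2$
suffices~\cite{CLT05}. Offline, speed $2$ is enough to remove migration, and
this is asymptotically tight~\cite{MZ26}.

\subsubsection{Related Techniques}

Comparing the remaining work of the algorithm with that of offline schedules
goes back to~\cite{PSTW02,LT99}. We use Horn's flow formulation of
feasibility~\cite{Horn74}, whose dual description by unions of intervals also
appears in~\cite{CMS18}. Our uncrossing arguments follow the method of
Topkis~\cite{Topkis78} for parametric optimization on lattices. Geometric
weights leading to the constant $e/(e-1)$ are familiar from preemptive makespan
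scheduling~\cite{CVW95} and from online assignment with free
disposal~\cite{FKMMP09}. To our knowledge, the submodular invariants below are
new.

\subsection{Our Results}

Our main result is that \textbf{speed $1.464$ suffices for every $m$}
(Theorem~\ref{thm:main}). On the way we prove that \textbf{speed $3/2-1/(2m)$
suffices} (Theorem~\ref{thm:threehalves}), which is the smaller of the two
numbers for $m\le 13$.

\begin{center}
\begin{tabular}{l|cccc}
 & $m=2$ & $m=3$ & $m=4$ & $m\to\infty$\\ \hline
upper bound of Lam and To & $4/3$ & $3/2$ & $8/5$ & $2$\\
lower bound $\alpha_m$ for deadline-ordered algorithms
 & $4/3$ & $\approx1.421$ & $\approx1.463$ & $\approx1.582$\\
upper bound of this paper & $5/4$ & $4/3$ & $11/8$ & $1.464$
\end{tabular}
\end{center}

Since $\alpha_5>1.48$, our speed is below $\alpha_m$ for every $m\ge2$. Hence
knowing the values of the deadlines, and not only their order, helps on any
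number $m\ge2$ of machines.

All the bounds are achieved by one algorithm, \emph{WithinBudget}, described in
Section~\ref{sec:prelim}. Its parameter is a \emph{budget}, which limits the
remaining work of each set of jobs. In Section~\ref{sec:framework} we reduce the
analysis to constructing a submodular budget that decreases slowly in time. As a
first application we give a short proof that speed $\alpha_m$ suffices, and more
generally that speed $1/(1-(1-1/m)^M)$ suffices on $M$ machines.
Section~\ref{sec:threehalves} contains the main construction, and
Section~\ref{sec:main} combines the two.

We do not determine the optimal speed: a gap remains between the lower bounds
of~\cite{PSTW02,LT99} and our upper bounds. We also make no attempt to optimize
the running time or the number of preemptions.

\section{Algorithm, Preliminaries, Notations}\label{sec:prelim}

We write $a^+=\max\{a,0\}$, $K+j=K\cup\{j\}$, and $q(K)=\sum_{j\in K}q_j$ for a
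vector $q$. The total length of a set $S$ of times is $|S|$. For a set $K$ of
jobs, let
\[
n_K(\tau)=|\{j\in K: d_j>\tau\}|\,.
\]

A \emph{plan} for a set $J$ of jobs consists of step functions
$x_j:\R\to[0,1]$, $j\in J$, such that $x_j$ vanishes outside $I_j$ and
$\int x_j\le p_j$. Its \emph{load} at time $\tau$ is $\sum_j x_j(\tau)$ and its
\emph{loss} is $\sum_j(p_j-\int x_j)$. An \emph{offline schedule} is a plan with
loss $0$ and load at most $m$ at all times. Every feasible set has one. Whenever
we minimize over plans, the constraints and costs change at finitely many times.
Averaging between these times turns the problem into a linear program, so the
minimum is attained.

For a set function $F$ and $i\notin K$, let $\partial_iF(K)=F(K+i)-F(K)$. Recall
that $F$ is \emph{submodular} if $F(K\cup K')+F(K\cap K')\le F(K)+F(K')$ for all
$K,K'$. Equivalently,
\begin{equation}\label{eq:submodular}
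\partial_iF(K+j)\le\partial_iF(K)
\qquad\text{for all $K$ and all distinct $i,j\notin K$.}
\end{equation}
Exchanging $i$ and $j$ in~\eqref{eq:submodular} gives the same inequality. A
function is \emph{supermodular} if its negative is submodular. We use the
following classical theorem on sums of polymatroids.

\begin{theorem}[McDiarmid~\cite{McD75}; see also Chapter~44 of~\cite{Schrijver03}]
\label{thm:sum}
Let $F_1,F_2$ be nondecreasing submodular functions on the subsets of a finite
set $J$, with $F_1(\emptyset)=F_2(\emptyset)=0$. Let $q\in\R_{\ge0}^J$ satisfy
$q(K)\le F_1(K)+F_2(K)$ for all $K\subseteq J$. Then $q=y+z$ for some
$y,z\in\R_{\ge0}^J$ with $y(K)\le F_1(K)$ and $z(K)\le F_2(K)$ for all
$K\subseteq J$.
\end{theorem}

We also use McNaughton's wrap-around rule~\cite{McN59}: if $z_j\le s\Delta$ for
all $j$ and $\sum_j z_j\le sM\Delta$, then $M$ machines of speed $s$ can give
$z_j$ units of work to each job $j$ in an interval of length $\Delta$.
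Throughout, $M$ is the number of machines of the algorithm. It equals $m$ in all
our applications except Theorem~\ref{thm:alpha}.

\subsection{Algorithm WithinBudget (\WB)}

The algorithm does not give priorities to single jobs. It limits the remaining
work of every set of jobs and takes any step that respects all the limits. The
limits must force jobs to finish on time, make room for new jobs, and not
decrease faster than the algorithm can work.

\begin{definition}\label{def:budget}
A \emph{budget} $F$ of \emph{weight} $\omega$ and \emph{rate}
$D:\{0,1,2,\dots\}\to\R_{\ge0}$ assigns a number $F^J_t(K)$ to every feasible
set $J$, every time $t$ such that $r_j\le t$ for all $j\in J$, and every
$K\subseteq J$, so that the following conditions hold.
\begin{enumerate}[label=\rm(B\arabic*), nosep]
\item $F_t^J(K)$ is nondecreasing in $K$, and it is $0$ if $d_j\le t$ for all
$j\in K$.
\item If $j\notin J$, $r_j=t$, and $J+j$ is feasible, then for all
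$K\subseteq J$,
\[
F_t^{J+j}(K)\ge F_t^J(K)\qquad\text{and}\qquad
F_t^{J+j}(K+j)\ge F_t^J(K)+\omega p_j\,.
\]
\item If $t'>t$, then $F_t^J(K)\le F_{t'}^J(K)+D(|K|)\cdot(t'-t)$.
\end{enumerate}
The budget is \emph{submodular} if each set function $F_t^J$ is submodular.
\end{definition}

We omit $J$ and $t$ when they are clear. By (B1), budgets are nonnegative and
vanish on the empty set. A nonnegative linear combination of budgets is a
budget, whose weight and rate are the same combination of the weights and rates.

Fix a submodular budget $F$ of weight $\omega>0$ whose rate satisfies
\begin{equation}\label{eq:rate}
D(n)\le s\,\omega\cdot\min\{n,M\}\qquad\text{for all $n$.}
\end{equation}
Let $J$ be the set of jobs released so far, including the completed ones, and
let $q_j\ge0$ be the remaining work of job $j$. The algorithm maintains the
invariant
\begin{equation}\label{eq:invariant}
q(K)\le F_t^J(K)/\omega\qquad\text{for all $K\subseteq J$.}
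\end{equation}

\begin{center}
\fbox{\parbox{0.9\textwidth}{
{\bf Algorithm WithinBudget (\WB)}. At each integer time $t$:
\begin{enumerate}[label=(\arabic*), nosep]
\item Add each job $j$ with $r_j=t$ to $J$ and set $q_j=p_j$.
\item Find a vector $z$ with $0\le z\le q$ such that for all $K\subseteq J$,\\
\mbox{}\quad (i) $z(K)\le s\cdot\min\{|K|,M\}$, and\\
\mbox{}\quad (ii) $q(K)-z(K)\le F^J_{t+1}(K)/\omega$.
\item Give $z_j$ units of work to each job $j$ during $[t,t+1)$ by the
wrap-around rule, and replace $q$ by $q-z$.
\end{enumerate}
}}
\end{center}

The next lemma shows that Step~(2) can be carried out. It is the reason why we
need submodularity.

\begin{lemma}\label{l:step}
Suppose that \eqref{eq:invariant} holds at time $t$, and let $t'>t$. Then there
is a vector $z$ with $0\le z\le q$ such that for all $K\subseteq J$,
\[
z(K)\le s(t'-t)\min\{|K|,M\}\qquad\text{and}\qquad
q(K)-z(K)\le F^J_{t'}(K)/\omega\,.
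\]
\end{lemma}

\begin{proof}
Let $F_1=F^J_{t'}/\omega$ and $F_2(K)=s(t'-t)\min\{|K|,M\}$. Both functions are
nondecreasing, submodular and zero on the empty set. By \eqref{eq:invariant},
(B3) and \eqref{eq:rate}, we have $q(K)\le F_1(K)+F_2(K)$ for all $K$. Now apply
Theorem~\ref{thm:sum}.
\end{proof}

\section{Analysis by Budgets and First Results}\label{sec:framework}

\subsection{Master Theorem}

\begin{theorem}[Master Theorem]\label{thm:master}
Suppose that there is a submodular budget of weight $\omega>0$ whose rate
satisfies~\eqref{eq:rate}. Then:
\begin{enumerate}[label=\rm(\roman*), nosep]
\item On $M$ machines of speed $s$, \WB\ meets all deadlines of every feasible
instance.
\item For every $s'>s$, a variant of \WB\ on $M$ machines of speed $s'$ does the
same for real release times and deadlines, with finitely many preemptions.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Invariant~\eqref{eq:invariant} holds while $J=\emptyset$. Step~(1) preserves
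it by (B2), applied to the new jobs one at a time; here we use that subsets of a
feasible set are feasible. By Lemma~\ref{l:step}, Step~(2) succeeds, and then
the invariant holds at time $t+1$. At time $t=d_j$, the invariant for $K=\{j\}$
and (B1) give $q_j=0$.

(ii) Let $\eta=1-s/s'$. The vector $q$ is now used only for bookkeeping. If no
known job has its deadline after the current time $t$, then $q=0$ and we wait
for the next release. Otherwise we start a step $[t,t')$, where $t'$ is the
smaller of the first known deadline after $t$ and
\[
t+\frac{\eta}{s}\,2^{-|J|}\min_{j\in J}p_j\,.
\]
We take $z$ from Lemma~\ref{l:step} and run the wrap-around schedule for speed
$s$ on the faster machines. This offers $z_j/(1-\eta)$ units of work to each job
$j$. If no job arrives in $(t,t')$, we subtract $z$ from $q$ at time $t'$.
Otherwise we abandon the step at the first release time $t''\in(t,t')$. In that
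case we apply Lemma~\ref{l:step} again, to $t$ and $t''$, and subtract the
resulting vector from $q$, regardless of what was executed.

There are finitely many steps, and as in (i) the invariant holds after each of
them. No release time or deadline lies strictly inside a step. Hence $q_j$ goes
from $p_j$ to $0$ in steps contained in $I_j$. An abandoned step decreases $q_j$
by at most $\eta2^{-|J|}p_j$, and different abandoned steps have different
values of $|J|\ge1$. So the completed steps decrease $q_j$ by at least
$(1-\eta)p_j$, and they offer job $j$ at least $p_j$ units of work.
\end{proof}

\subsection{Threshold Budgets and Speed $e/(e-1)$}

Our first budgets use the offline schedules through a single quantity. Let
$W_t^J(L)$ be the minimum, over all offline schedules of $J$, of the total work
done in $[t,L)$. For $L\le t$ it is $0$.

\begin{lemma}\label{l:W}
\begin{enumerate}[label=\rm(\roman*), nosep]
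\item $W_t^J(L)$ is continuous and nondecreasing in $L$.
\item If $t'>t$, then $W^J_t(L)\le W^J_{t'}(L)+m(t'-t)$ for all $L$.
\item If $j$ is as in {\rm(B2)} and $L\ge t$, then
$W_t^{J+j}(L)\ge W_t^J(L)+\bigl(p_j-(d_j-L)^+\bigr)^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) hold because the load of an offline schedule is between $0$
and $m$. For (iii), take any offline schedule of $J+j$. Its restriction to $J$
does at least $W_t^J(L)$ work in $[t,L)$. Job $j$ gets no work before $t$ and at
most $(d_j-L)^+$ after $L$.
\end{proof}

\begin{definition}
For an integer $k\ge0$, the \emph{threshold budget} $A^k$ is given by
\[
A^k_t(K)=\min_{L\ge t}\Phi_t(K,L)\,,\qquad\text{where}\qquad
\Phi_t(K,L)=W_t(L)+k(L-t)+\sum_{j\in K}(d_j-L)^+\,.
\]
We also define $D_k(n)=n$ for $n\le k$, and $D_k(n)=m+k$ for $n>k$.
\end{definition}

In words, before the threshold $L$ we allow the work that no offline schedule
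can avoid, plus $k$ full machines. After $L$, each job of $K$ has a machine of
its own. The minimum exists, since $\Phi_t(K,L)$ is continuous in $L$ and
nondecreasing after the last deadline.

\begin{lemma}\label{l:A}
$A^k$ is a submodular budget of weight $1$ and rate $D_k$.
\end{lemma}

\begin{proof}
Condition (B1) holds because $\Phi_t$ is nonnegative and nondecreasing in $K$,
and $\Phi_t(K,t)=\sum_{j\in K}(d_j-t)^+$. By Lemma~\ref{l:W}(iii), both
inequalities of (B2) hold for $\Phi_t(\cdot,L)$ with any fixed $L$, and thus also
for the minimum.

We check (B3). For $L\ge t'$, Lemma~\ref{l:W}(ii) gives
$\Phi_t(K,L)\le\Phi_{t'}(K,L)+(m+k)(t'-t)$, which settles the case $|K|>k$. If
$|K|\le k$, then $\Phi_t(K,L)$ is nondecreasing in $L$. Hence
$A^k_t(K)=\sum_{j\in K}(d_j-t)^+$ for every $t$, and this decreases at rate at
most $|K|$.

For submodularity, let $L$ and $L'$ attain the minimum for $K$ and $K'$,
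respectively. By symmetry, assume $L\le L'$. Then
\[
\Phi_t(K,L)+\Phi_t(K',L')-\Phi_t(K\cap K',L)-\Phi_t(K\cup K',L')
=\sum_{j\in K\setminus K'}\bigl((d_j-L)^+-(d_j-L')^+\bigr)\ge0\,.
\]
It follows that $A^k(K)+A^k(K')\ge A^k(K\cap K')+A^k(K\cup K')$.
\end{proof}

The rate $D_k$ jumps by $m$ at a single place, so we mix several values of $k$
to spread the jump. For coefficients $\theta_0,\dots,\theta_{M-1}$ and
$0\le n<M$, the definition of $D_k$ gives
\begin{equation}\label{eq:increment}
\sum_{k=0}^{M-1}\theta_k\bigl(D_k(n+1)-D_k(n)\bigr)
=\sum_{k=0}^{M-1}\theta_k+\Bigl(m\theta_n-\sum_{k=0}^{n}\theta_k\Bigr)\,.
\end{equation}
From now on, let $\rho=m/(m-1)$. Summing the geometric series, we get
\begin{equation}\label{eq:geometric}
\sum_{k=0}^{n-1}\rho^k=(m-1)(\rho^n-1)\qquad\text{and}\qquad
m\rho^n-\sum_{k=0}^{n}\rho^k=m-1\,.
\end{equation}

\begin{theorem}\label{thm:alpha}
On $M\ge1$ machines, speed $1/(1-(1-1/m)^M)$ suffices. In particular, speed
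$\alpha_m<e/(e-1)$ suffices on $m$ machines.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:A}, $\sum_{k=0}^{M-1}\rho^kA^k$ is a submodular budget of weight
$\omega=(m-1)(\rho^M-1)$. Its rate $D$ satisfies $D(0)=0$ and is constant for
$n\ge M$. By \eqref{eq:increment} and \eqref{eq:geometric}, we have
$D(n+1)-D(n)=\omega+m-1$ for $n<M$. Thus \eqref{eq:rate} holds with
$s=1+(m-1)/\omega=1/(1-\rho^{-M})$, and the Master Theorem applies.
\end{proof}

\section{WithinBudget with Speed $3/2-1/(2m)$}\label{sec:threehalves}

From now on $M=m$. In this section we go below the bound $\alpha_m$.

\begin{theorem}\label{thm:threehalves}
Speed $3/2-1/(2m)$ suffices.
\end{theorem}

\paragraph{Intuition}
The ideal budget for $K$ would be the least amount of work of $K$ that an
offline schedule can leave at time $t$. It has weight $1$ and rate
$\min\{n,m\}$, so it would give speed $1$. It is not submodular, because
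different sets prefer different offline schedules. For example, let $m=2$, let
jobs $a,b$ have size $1$ and window $[0,2)$, and let job $c$ have size $2$ and
window $[0,4)$. At time $1$ the ideal budget is $0$ for $\{a,b\}$ and $1$ for
$\{c\}$, but it is $2$ for their union.

The trouble is that a job added to $K$ competes with the other jobs of $K$ for
the machines in the past. However, it takes at most one machine at any time, so
one more machine should offset its effect. If we sum such budgets over
$m,m+1,m+2,\dots$ machines, the violations of submodularity then telescope, and
only one term is left to be paid for.

\paragraph{Outline of the proof}
We define two families of budgets, neither of which is submodular term by term.
The \emph{rank budgets} $U^k$ are threshold budgets with a prescribed threshold.
The \emph{reservation budgets} $V^\mu$ are a version of the ideal budget on
$\mu$ machines, in which each job of $K$ also blocks one machine until its
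deadline. The Shifting Lemma gives the telescoping. Thanks to the blocking, the
remaining term involves only times at which fewer than $m$ windows of $K$ are
open, and the rank budgets cancel it.

\subsection{Rank Budgets and Reservation Budgets}

\begin{definition}
For an integer $k\ge0$, let
\[
L_k(K)=\min\{L\ge t: n_K(L)\le k\}\qquad\text{and}\qquad
P^k_t(K)=\int_t^\infty\min\{n_K(\tau),k\}\dd\tau\,.
\]
The \emph{rank budget} $U^k$ is given by $U^k_t(K)=W_t(L_k(K))+P^k_t(K)$.
\end{definition}

Thus $L_k(K)$ is the $(k+1)$st largest deadline in $K$, or $t$ if fewer than
$k+1$ jobs of $K$ have deadlines after $t$.

\begin{lemma}\label{l:U}
$U^k$ is a budget of weight $1$ and rate $D_k$.
\end{lemma}

\begin{proof}
Both $L_k(K)$ and $n_K$ are nondecreasing in $K$. If all deadlines in $K$ are at
most $t$, then $L_k(K)=t$ and $P_t^k(K)=0$. This gives (B1).

The first inequality of (B2) follows from Lemma~\ref{l:W}(iii). For the second,
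let $L=L_k(K+j)\ge L_k(K)$. For $\tau\in[L,d_j)$ we have
$n_K(\tau)+1=n_{K+j}(\tau)\le k$, and thus
\[
P^k_t(K+j)\ge P^k_t(K)+(d_j-L)^+\,.
\]
By Lemma~\ref{l:W}(i) and (iii), we also have
$W_t^{J+j}(L)\ge W_t^J(L_k(K))+p_j-(d_j-L)^+$. The sum of these two inequalities
is the required one.

When the time moves from $t$ to $t'$, the term $P^k(K)$ decreases by at most
$\min\{|K|,k\}(t'-t)$. The other term is identically zero if $|K|\le k$.
Otherwise it equals $W_t(d)$, where $d$ is the $(k+1)$st largest deadline in
$K$, and it decreases by at most $m(t'-t)$ by Lemma~\ref{l:W}(ii). This gives
(B3).
\end{proof}

\begin{definition}\label{def:V}
For an integer $\mu\ge m$, the \emph{reservation budget} $V^\mu_t(K)$ is the
minimum loss of a plan for $J$ such that
\begin{enumerate}[label=\rm(\alph*), nosep]
\item the load is at most $\mu$ at each time $\tau<t$,
\item the load is at most $(\mu-n_K(\tau))^+$ at each time $\tau\ge t$, and
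\item no job of $K$ is processed at any time $\tau\ge t$.
\end{enumerate}
\end{definition}

Note that the loss counts all jobs of $J$, including those outside $K$ and those
whose deadlines have passed.

\begin{lemma}\label{l:V}
$V^\mu$ is a budget of weight $1$ and rate $\min\{n,\mu\}$.
\end{lemma}

\begin{proof}
Enlarging $K$ makes the constraints stricter. If all deadlines in $K$ are at
most $t$, then any offline schedule satisfies them, as $\mu\ge m$. This gives
(B1).

For (B2), take a plan for $J+j$ that satisfies the constraints for $K$ or for
$K+j$. Its restriction to $J$ satisfies the constraints for $K$. For $K+j$ the
plan moreover loses all of $p_j$, by (c) and $r_j=t$.

For (B3), take an optimal plan for time $t'$. It satisfies the constraints for
time $t$, except possibly at times $\tau\in[t,t')$, where its load is at most
$\mu$. At each such $\tau$ we first remove the jobs of $K$, which lowers the load
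by at most $\min\{n_K(\tau),\mu\}$. If the load still exceeds
$(\mu-n_K(\tau))^+$, we scale it down to this value. In that case the two
operations together lower it by at most
$\mu-(\mu-n_K(\tau))^+=\min\{n_K(\tau),\mu\}$. The new plan satisfies the
constraints for time $t$, and its loss is larger by at most
$\min\{|K|,\mu\}(t'-t)$.
\end{proof}

\subsection{Cuts and the Shifting Lemma}

Fix $J$ and $t$. The release times, the deadlines and $t$ divide the time
between the first and the last of them into half-open \emph{elementary
intervals}. Below, $S$ and $S'$ range over unions of elementary intervals. We
split each window into its past part $I_j^-=I_j\cap(-\infty,t)$ and its future
part $I_j^+=I_j\cap[t,\infty)$. As $r_j\le t$, we have $I_j^+=[t,d_j)$, which is
empty if $d_j\le t$. Define
\begin{align*}
f_j(S)&=\bigl(p_j-|I_j\setminus S|\bigr)^+\,,\\
g_j(S)&=\bigl(p_j-|I_j^-\setminus S|\bigr)^+ + |I_j^+\cap S|\,,\\
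H_K(S)&=\sum_{j\in J\setminus K}f_j(S)+\sum_{j\in K}g_j(S)\,,\\
\hV^\mu(K)&=\max_S\,\bigl(H_K(S)-\mu|S|\bigr)\,.
\end{align*}

\begin{lemma}\label{l:cut}
$\displaystyle \hV^\mu(K)=V^\mu(K)+\int_t^\infty(n_K(\tau)-\mu)^+\dd\tau$.
\end{lemma}

\begin{proof}
Let $c(\tau)$ be the bound on the load in Definition~\ref{def:V}. Let
$X_j=I_j^-$ for $j\in K$ and $X_j=I_j$ otherwise. Consider the network with an
arc of capacity $p_j$ from the source to each job $j$, an arc of capacity $|E|$
from $j$ to each elementary interval $E\subseteq X_j$, and an arc of capacity
$\int_E c$ from $E$ to the sink. The value of its maximum flow is
$p(J)-V^\mu(K)$.

Among the cuts in which the elementary intervals on the source side form $S$,
the cheapest has capacity $\sum_j\min\{p_j,|X_j\setminus S|\}+\int_S c$. By the
max-flow min-cut theorem,
\[
V^\mu(K)=\max_S\Gamma(S)\,,\qquad\text{where}\qquad
\Gamma(S)=\sum_{j\in J}\bigl(p_j-|X_j\setminus S|\bigr)^+-\int_S c\,.
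\]
Let $Z=\{\tau\ge t: n_K(\tau)>\mu\}$. On $[t,\infty)$ we have
$c=\mu-n_K+(n_K-\mu)^+$, and the integral of $n_K$ over $S\cap[t,\infty)$ equals
$\sum_{j\in K}|I_j^+\cap S|$. Therefore
\[
H_K(S)-\mu|S|=\Gamma(S)+\int_{S\cap Z}(n_K-\mu)\,.
\]
Since $c=0$ on $Z$, adding $Z$ to $S$ does not decrease $\Gamma(S)$. Hence some
$S\supseteq Z$ maximizes both terms on the right at once, and the lemma follows.
\end{proof}

Let $h_j=g_j-f_j$, so that $H_{K+j}=H_K+h_j$ for $j\notin K$.

\begin{lemma}\label{l:h}
\begin{enumerate}[label=\rm(\roman*), nosep]
\item $H_K(S)$ is supermodular in $S$.
\item $h_j(S)\le|I_j^+|$.
\item $h_j(S)$ is nondecreasing in $S$, and $h_j(S)-|S|$ is nonincreasing in
$S$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a fixed interval $I$, any convex function of $|I\cap S|$ is supermodular in
$S$. The function $f_j$ and both terms of $g_j$ have this form, which gives (i).

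Let $a=(p_j-|I_j^-\setminus S|)^+$ and $b=|I_j^+\setminus S|$. Then
$f_j(S)=(a-b)^+$ and $g_j(S)=a-b+|I_j^+|$, so
\[
h_j(S)=\min\{g_j(S),\,|I_j^+|\}\,.
\]
This gives (ii). When $S$ grows by a set of length $\delta$, the value of $g_j$
grows by an amount between $0$ and $\delta$, because $I_j^-$ and $I_j^+$ are
disjoint. The same then holds for $h_j$, which gives (iii).
\end{proof}

We can now prove the central lemma. Its second part says that one more machine
makes up for adding a job with a later deadline to $K$.

\begin{lemma}[Shifting Lemma]\label{l:shift}
Let $\mu\ge m$ be an integer, let $K\subseteq J$, and let $i\in J\setminus K$.
\begin{enumerate}[label=\rm(\roman*), nosep]
\item $\partial_iV^\mu(K)\le|\{\tau\in I_i^+: n_K(\tau)<\mu\}|$.
\item If $j\in J\setminus(K+i)$ and $d_j\ge d_i$, then
$\partial_iV^{\mu+1}(K+j)\le\partial_iV^\mu(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
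On $[t,\infty)$, adding $i$ to $K$ raises $n_K$ by one exactly on $I_i^+$. As
$\mu$ is an integer, Lemma~\ref{l:cut} gives
\begin{equation}\label{eq:marginal}
\partial_iV^\mu(K)=\partial_i\hV^\mu(K)-|\{\tau\in I_i^+: n_K(\tau)\ge\mu\}|\,.
\end{equation}

(i) By Lemma~\ref{l:h}(ii) we have $\partial_i\hV^\mu(K)\le|I_i^+|$, and the
claim follows from~\eqref{eq:marginal}.

(ii) Since $d_j\ge d_i$, we have $n_{K+j}=n_K+1$ on $I_i^+$. So the last term
of~\eqref{eq:marginal} is the same for $(\mu+1,K+j)$ as for $(\mu,K)$, and it
remains to prove
\begin{equation}\label{eq:shift}
\hV^{\mu+1}(K+i+j)+\hV^\mu(K)\;\le\;\hV^\mu(K+i)+\hV^{\mu+1}(K+j)\,.
\end{equation}
Let $S$ and $S'$ attain the first and the second maximum on the left. The
function $\Psi(S)=H_K(S)-\mu|S|$ is supermodular by Lemma~\ref{l:h}(i). Together
with Lemma~\ref{l:h}(iii), this gives
\begin{align*}
\Psi(S)+\Psi(S')&\le\Psi(S\cup S')+\Psi(S\cap S')\,,\\
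h_i(S)&\le h_i(S\cup S')\,,\\
h_j(S)-|S|&\le h_j(S\cap S')-|S\cap S'|\,.
\end{align*}
The three left-hand sides add up to the left-hand side of~\eqref{eq:shift}. The
right-hand sides add up to
\[
\bigl(H_{K+i}(S\cup S')-\mu|S\cup S'|\bigr)
+\bigl(H_{K+j}(S\cap S')-(\mu+1)|S\cap S'|\bigr)\,,
\]
which is at most the right-hand side of~\eqref{eq:shift}.
\end{proof}

\subsection{Summing the Budgets}

For an integer $B\ge0$, let
\[
F^{(B)}=\sum_{k=0}^{m-1}U^k+\sum_{b=0}^{B-1}V^{m+b}\,.
\]
By Lemmata~\ref{l:U} and~\ref{l:V}, this is a budget of weight $m+B$.

\begin{lemma}\label{l:F}
For every $B\ge0$, the budget $F^{(B)}$ is submodular.
\end{lemma}

\begin{proof}
Fix $J$ and $t$. Let $Q^k=P^k$ for $0\le k<m$ and $Q^k=V^k$ for $k\ge m$, and
let $N=m+B-1$. Then
\[
F^{(B)}(K)=\sum_{k=0}^{m-1}W_t(L_k(K))+\sum_{k=0}^{N}Q^k(K)\,.
\]
We show that each of the two sums is submodular.

As $W_t$ is nondecreasing, the first sum is the sum of the $m$ largest numbers
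among $W_t(d_j)$, $j\in K$, padded with zeros if $|K|<m$. Adding $i$ to $K$
increases it by $\bigl(W_t(d_i)-W_t(L_{m-1}(K))\bigr)^+$. This is nonincreasing
in $K$, as required by~\eqref{eq:submodular}.

For the second sum, let $i,j\notin K$ be distinct. By the symmetry
of~\eqref{eq:submodular} we may assume that $d_j\ge d_i$, so that
$n_{K+j}=n_K+1$ on $I_i^+$. We claim that
\begin{equation}\label{eq:chain}
\partial_iQ^{k+1}(K+j)\le\partial_iQ^k(K)\qquad\text{for all $k\ge0$.}
\end{equation}
By the definition of $P^k$, we have
$\partial_iP^k(K)=|\{\tau\in I_i^+: n_K(\tau)<k\}|$. Thus for $k<m-1$ the two
sides of~\eqref{eq:chain} are equal. For $k=m-1$, Lemma~\ref{l:shift}(i) gives
\[
\partial_iV^m(K+j)\le|\{\tau\in I_i^+: n_K(\tau)+1<m\}|=\partial_iP^{m-1}(K)\,.
\]
For $k\ge m$, the claim is Lemma~\ref{l:shift}(ii).

Finally, $Q^0$ is identically zero and $Q^N$ is nondecreasing. Summing
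\eqref{eq:chain} over $k=0,\dots,N-1$, we obtain
\[
\sum_{k=0}^{N}\partial_iQ^k(K+j)\;\le\;\sum_{k=0}^{N-1}\partial_iQ^k(K)
\;\le\;\sum_{k=0}^{N}\partial_iQ^k(K)\,,
\]
which is~\eqref{eq:submodular}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threehalves}]
We use the submodular budget $F^{(m)}$. It has weight $\omega=2m$ and rate
\[
D(n)=\sum_{k=0}^{m-1}D_k(n)+\sum_{b=0}^{m-1}\min\{n,m+b\}\,.
\]
For $n\le m$, the first sum equals $mn+\sum_{k=0}^{m-1}\min\{n,k\}$, which is at
most $(2m-1)n$, and the second sum equals $mn$. For every $n$, each of the two
sums is at most $m^2+m(m-1)/2$. Hence $D(n)\le(3m-1)\min\{n,m\}$ for all $n$, and
the Master Theorem applies with $s=(3m-1)/(2m)$.
\end{proof}

\section{WithinBudget with Speed 1.464}\label{sec:main}

In the last proof, the bound $D(n)\le(3m-1)n$ is tight at $n=1$ but has slack
for $2\le n\le m$. We fill this slack with threshold budgets. They add weight,
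which lets us drop the reservation budgets with the most machines.

\begin{theorem}\label{thm:main}
For every $m$, there is a deterministic online algorithm that meets all
deadlines of every feasible instance on $m$ machines of speed $1.464$. This
holds for arbitrary real release times, sizes and deadlines.
\end{theorem}

\begin{proof}
Recall that $\rho=m/(m-1)$. For $B=0,\dots,m$, let
\[
G^{(B)}=F^{(B)}+\sum_{k=0}^{B-1}(\rho^k-1)A^k\,.
\]
By Lemmata~\ref{l:A} and~\ref{l:F}, this is a submodular budget. Let
$\theta_k=\rho^k$ for $k<B$ and $\theta_k=1$ for $B\le k<m$. Since $A^k$ and
$U^k$ both have weight $1$ and rate $D_k$, the weight and the rate of $G^{(B)}$
are
\[
\omega_B=\sum_{k=0}^{m-1}\theta_k+B=1+(m-1)\rho^B\,,\qquad
D^{(B)}(n)=\sum_{k=0}^{m-1}\theta_kD_k(n)+\sum_{b=0}^{B-1}\min\{n,m+b\}\,.
\]

We first bound the rate on small sets. For $n<m$, equation~\eqref{eq:increment}
gives
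\[
D^{(B)}(n+1)-D^{(B)}(n)=\omega_B+\Bigl(m\theta_n-\sum_{k=0}^n\theta_k\Bigr)\,.
\]
The bracket equals $m-1$ for $n<B$, by~\eqref{eq:geometric}. For $n\ge B$ it is
at most $m-1$, as $\theta_n=1$. Therefore
\begin{equation}\label{eq:small}
D^{(B)}(n)\le(\omega_B+m-1)\,n\qquad\text{for $n\le m$.}
\end{equation}
Next, let $c_B=\sum_{k=0}^{B-1}k\rho^k$. For every $n$ we have
\begin{equation}\label{eq:large}
D^{(B)}(n)\le\sum_{k=0}^{m-1}\theta_k(m+k)+\sum_{b=0}^{B-1}(m+b)
=m\,\omega_B+\frac{m(m-1)}2+c_B\,.
\end{equation}

It remains to choose $B$. To avoid a rounding loss, we interpolate between two
consecutive values. Let $\gamma$ be the piecewise linear function on
$[1,\rho^m]$ with breakpoints $\gamma(\rho^B)=c_B$, so that $\gamma(1)=0$. For
$v\in(\rho^B,\rho^{B+1})$ we have $\ln v\ge B\ln\rho\ge B/m$, and thus
\[
\gamma'(v)=\frac{B\rho^B}{\rho^{B+1}-\rho^B}=(m-1)B\le m(m-1)\ln v\,.
\]
Let $u=1/0.464$. Then $1<u<e<\rho^m$ and $\ln u=0.7678\ldots<0.768$. Integrating
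the bound on $\gamma'$, we get
\[
\gamma(u)\le m(m-1)\bigl(1-u(1-\ln u)\bigr)
\le m(m-1)\Bigl(1-\frac{0.232}{0.464}\Bigr)=\frac{m(m-1)}{2}\,.
\]

Write $u=(1-\lambda)\rho^B+\lambda\rho^{B+1}$ with $0\le B<m$ and
$0\le\lambda\le1$. The submodular budget $(1-\lambda)G^{(B)}+\lambda G^{(B+1)}$
has weight $\omega=1+(m-1)u$. By~\eqref{eq:small}, its rate is at most
$(\omega+m-1)n$ for $n\le m$. By~\eqref{eq:large}, its rate is always at most
\[
m\omega+\frac{m(m-1)}2+\gamma(u)\le(\omega+m-1)\,m\,.
\]
Hence \eqref{eq:rate} holds with
\[
s=1+\frac{m-1}{1+(m-1)u}<1+\frac1u=1.464\,.
\]
Since the inequality is strict, part (ii) of the Master Theorem applies with
$s'=1.464$.
\end{proof}

\end{document}
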